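# Acyclic and elementary digraphs with any number of edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic number of labelled acyclic digraphs with $n$ vertices and $m$ edges was known for $m\le n+O(n^{2/3})$, and for $m/\binom n2$ bounded away from $0$ and $1$. We determine it for all remaining $m$. A single formula, with a uniform error term, holds from the end of the critical window until the number of missing edges becomes bounded. The same formula counts digraphs whose strong components are single vertices or cycles.

## 1. Introduction

Digraphs have vertex set $\{1,\dots,n\}$ and no loops or multiple edges. Cycles of length two are allowed. A digraph is *elementary* if each strong component is a single vertex or a cycle. Let $a_0(n,m)$ and $a_1(n,m)$ be the numbers of acyclic and of elementary digraphs with $m$ edges. We fix $\nu\in\{0,1\}$, often omit it from the notation, and put
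$$M=\binom n2+\frac{\nu n}2,\qquad k=M-m,\qquad \mu=\frac{m-n}{n^{2/3}}.$$
The largest possible number of edges is $\lfloor M\rfloor$.

### Previous results

* Bender, Richmond, Robinson and Wormald [1] found the asymptotics of $a_0(n,m)$ when $m/\binom n2$ stays in a compact subinterval of $(0,1)$.
* De Panafieu and Dovgal [2] found the asymptotics of $a_0(n,m)$ and $a_1(n,m)$ when $\mu$ is bounded above and $m/n$ is bounded away from $0$. For $m=o(n)$, almost every digraph is acyclic.
* Ralaivaosaona, Rasendrahasina and Wagner [3] estimated the probability of being acyclic in the *binomial* model with bounded mean degree, including the supercritical phase. With Dovgal and de Panafieu [4], they extended this to elementary digraphs and other families.

The results of [3, 4] estimate the sums $\sum_m a_\nu(n,m)w^m$ for $w=O(1/n)$, rather than their coefficients. In the supercritical phase the events are exponentially rare, and the binomial and fixed-edge models have different exponential rates.

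To our knowledge, no asymptotic formula for $a_0(n,m)$ was known when $\mu\to\infty$ and $m=o(n^2)$, even for $m=2n$. Nor was there one covering the range $k=o(n^2)$, or one for $a_1(n,m)$ above the critical window.

### New results

For $0<p<1$ and $q=1-p$, define the entire functions
$$f_0(z)=\sum_{j\ge0}q^{j(j-1)/2}\frac{(-z)^j}{j!},\qquad
f_1(z)=1-\sum_{j\ge1}q^{j(j-2)/2}(p-q)^{j-1}\big((j-1)p+q\big)\frac{z^j}{j!}.$$
By Lemma 4 below, $f=f_\nu$ has a unique zero $\rho=\rho(p)$ of least modulus, and this zero is positive and simple. Put
$$C(p)=-\frac1{\rho f'(\rho)},\qquad \kappa(p)=pq\left(\frac1p+\frac{\rho'(p)}{\rho(p)}\right)^2 .$$
These functions do not depend on $n$.

**Theorem 1.** *(a) There are absolute constants $c,K>0$ with the following property. Suppose $\mu\ge K$ and $k\ge K$, and define $p$ by*
$$\frac1p=1+\sqrt{(m-n)^2+2k}-(m-n).$$
*Then, with an absolute implied constant,*
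$$\boxed{\;a_\nu(n,m)=\frac{n!\;C(p)\,e^{-\kappa(p)}}{p^m\,q^k\,\rho(p)^n\,\sqrt{\pi q\,(n^2p+1/p)}}\Big(1+O\big(n^{-1/3}+k^{-1/2}+e^{-c\mu}\big)\Big).\;}$$

*(b) If $k\ge0$ is bounded, then*
$$a_\nu(n,m)=\big(1+O(1/n)\big)\,n!\,2^{-\nu n/2}\,n^{2k}\,[x^{2k}]\exp\!\big(x^2/2+\nu x/\sqrt2\big).$$

Together with [2], this gives the asymptotics of both counts for every number of edges.

In the sparse range the formula has a closed form. Let $\alpha_0=-2.338\ldots$ and $\alpha_1=-1.018\ldots$ be the largest zeros of $\mathrm{Ai}$ and $\mathrm{Ai}'$. Put $\beta_0=\mathrm{Ai}'(\alpha_0)>0$ and $\beta_1=-\alpha_1\mathrm{Ai}(\alpha_1)>0$.

**Corollary 2.** *Suppose $\mu\to\infty$ and $m=o(n^{5/4})$. Put $x=m/n$ and*
$$\lambda=x-1+\sqrt{(x-1)^2+1},\qquad I=1-\frac1\lambda-\log\lambda+x\log\frac\lambda x,$$
$$J=x+\frac{x^2}2+\frac{1-\lambda^2}4-\Big(\nu+\frac12\Big)\lambda+(-1)^\nu\frac{\lambda-1}6 .$$
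*A uniform digraph with $n$ vertices and $m$ edges is acyclic ($\nu=0$), or elementary ($\nu=1$), with probability*
$$\frac{\lambda}{\beta_\nu}\sqrt{\frac{x}{2(\lambda^2+1)}}\Big(\frac{2\lambda}n\Big)^{\frac{1-\nu}3}
\exp\!\Big(-nI+\alpha_\nu(\lambda-1)\Big(\frac n{2\lambda}\Big)^{1/3}+J+O\big(x^{4/3}n^{-1/3}+e^{-c\mu}\big)\Big).$$

**Corollary 3.** *Suppose $m/n\to x\in(1,\infty)$, and define $\lambda$ from $x$ as above. In a uniform acyclic digraph with $m$ edges, the probability that one of two given vertices is reachable from the other tends to $(1-1/\lambda)^2$.*

### Method and conventions

As in [1], we weight the edges and prove a local limit theorem for their number. The Gaussian integral and the Airy approximation in Section 3 follow ideas of [3, 4]. We prove the version we need, with complex weights.

Three further ingredients give uniformity in the density:

1. a positivity argument that isolates the first pole (Section 4);
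2. a combinatorial bound on the characteristic function (Section 5);
3. a harmonic measure argument that transfers estimates from real to complex weights (Section 6).

The letter $c$ denotes positive absolute constants that may change. We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ for $A\ll B\ll A$.

## 2. Generating functions and their zeros

Let $A_n(w)=\sum_m a(n,m)w^m$. Throughout, the parameters are related by
$$w=e^\tau,\qquad p=\frac w{1+w},\qquad q=\frac1{1+w}=e^{-\varepsilon}.$$
We use two known facts.

**(F1)** (Robinson [5]; see also [2, §2.3].) Let $S(z,w)$ be the exponential generating function of a class of strong digraphs, with $w$ marking edges. The edge polynomials $A_n$ of the digraphs whose strong components all lie in that class satisfy
$$\sum_n A_n(w)q^{\binom n2}\frac{z^n}{n!}=\Big(\sum_j q^{\binom j2}z^j\,[x^j]e^{-S(x,w)}\Big)^{-1}.$$

**(F2)** ([6, 7]; see [8, §1].) For $0<q<1$, the function $f_0$ has order zero, and all its zeros are positive and simple.

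For $\nu=0$ we have $e^{-S}=e^{-x}$, and for $\nu=1$ we have $e^{-S}=(1-wx)e^{-(1-w)x}$. Replacing $z$ by $q^{\nu/2}z$ in (F1) gives
$$A_n(w)=n!\,q^{-M}H_n,\qquad H_n:=[z^n]\frac1{f(z)}. \tag{1}$$
Comparing coefficients also gives, for $w\neq1$,
$$f_1(z)=f_0(y)+\frac w{1-w}\,yf_0'(y),\qquad y=(1-w)\sqrt q\,z. \tag{2}$$

Let $r_1<r_2<\cdots$ be the zeros of $f_0$. By Hadamard's theorem, $f_0(y)=\prod_j(1-y/r_j)$. Hence
$$U(y):=-\frac{yf_0'(y)}{f_0(y)}=\sum_j\frac y{r_j-y}.$$

**Lemma 4.** *For every $w>0$, the function $f$ has a unique zero $\rho$ of least modulus, and $\rho$ is positive and simple. If $w<1$, then $f(z)=\prod_j(1-z/\rho_j)$ with $\rho=\rho_1<\rho_2<\cdots$.*

*Proof.* For $\nu=0$ this follows from (F2).

Let $\nu=1$ and $w<1$. By (2) and the simplicity of the $r_j$, the zeros of $f_1$ correspond to the solutions of $U(y)=(1-w)/w$. The imaginary part of $U(y)$ has the sign of $\operatorname{Im}y$. On the real line, $U\le0$ for $y\le0$, and $U'>0$ away from the poles. So all solutions are positive and simple. Since $f_1$ has order zero, the product formula follows.

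Let $\nu=1$ and $w\ge1$. Then $1-f_1$ has nonnegative coefficients, no constant term, and a positive linear coefficient. Thus $f_1$ has a simple positive zero $\rho$, and $\operatorname{Re}(1-f_1(z))<1$ whenever $|z|\le\rho$ and $z\ne\rho$. ∎

## 3. Small weights

Put $\delta=(2\varepsilon)^{1/3}$. In this section $\delta$ may be complex. It ranges over the sector
$$\Sigma=\{0<|\delta|<\eta,\ |\arg\delta|<\eta\},$$
where $\eta$ is a sufficiently small constant. For $s\in\mathbb C$ put
$$t=-\frac{s\delta^2}2,\qquad y(s)=\frac{e^{t-1-\varepsilon/2}}\varepsilon,\qquad z(s)=\frac{y(s)}{((1-w)\sqrt q)^{\nu}}.$$
We also write
$$b=\frac w{(1-w)\varepsilon}=1+O(|\varepsilon|).$$

**Lemma 5.** *There are functions $\Psi_\nu$, holomorphic on $\mathbb C\times\Sigma$, such that*
$$f(z(s))=\delta^{1+\nu}\sqrt{\frac{2\pi}\varepsilon}\,\exp\Big(-\frac{1+2t-t^2}{2\varepsilon}\Big)\Psi_\nu(s,\delta). \tag{3}$$
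*Locally uniformly in $s$,*
$$\begin{aligned}
\Psi_0&=\mathrm{Ai}(s)-\tfrac\delta{12}\big(2\mathrm{Ai}'(s)+s^2\mathrm{Ai}(s)\big)+O(|\delta|^2),\\
\Psi_1&=-\mathrm{Ai}'(s)+\tfrac\delta{12}\big(s^2\mathrm{Ai}'(s)-2s\,\mathrm{Ai}(s)\big)+O(|\delta|^2).
\end{aligned}$$

*Proof.* Let $\Gamma$ consist of the rays of argument $\pm2\pi/3$, oriented upwards. Put
$$\chi(v)=\frac{e^v-1-v-v^2/2}{v^3}=\frac12\int_0^1(1-x)^2e^{xv}\,dx.$$
For $v\in\Gamma$ with $|v|=r$,
$$r^3\operatorname{Re}\chi(v)=\phi(r):=e^{-r/2}\cos(\sqrt3r/2)-1+r/2+r^2/4.$$
We have $\phi(0)=\phi'(0)=0$ and
$$\phi''(r)=\tfrac12+e^{-r/2}\cos(\sqrt3r/2-2\pi/3)>0\qquad(r>0).$$
Indeed, the cosine exceeds $-1/2$ for $0<r\le2$, and $e^{-r/2}<1/2$ for $r>2$. As $\chi(0)=1/6$, it follows that $\operatorname{Re}\chi>0$ on $\Gamma$.

Moreover, $\chi(v)\sim-1/(2v)$ at infinity in the left half-plane. By compactness,
$$\operatorname{Re}\chi(v)\ge c/(1+|v|)$$
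in two thin sectors around the rays of $\Gamma$. Each derivative of $\chi$ is bounded in the left half-plane.

Define
$$\Psi_0(s,\delta)=\frac1{2\pi i}\int_\Gamma\exp\big(sx-2x^3\chi(\delta x)\big)\,dx.$$
For $\delta\in\Sigma\cup\{0\}$, the integrand and its first two $\delta$-derivatives are bounded by a polynomial in $|x|$ times $\exp\big(|sx|-c|x|^3/(1+|x|)\big)$. So $\Psi_0$ is holomorphic, and we may apply Taylor's formula in $\delta$ under the integral. Since
$$2\chi(v)=\frac13+\frac v{12}+\cdots,\qquad \mathrm{Ai}(s)=\frac1{2\pi i}\int_\Gamma e^{sx-x^3/3}dx,$$
we get $\Psi_0=\mathrm{Ai}-\frac\delta{12}\mathrm{Ai}^{(4)}+O(|\delta|^2)$. The equation $\mathrm{Ai}''=s\,\mathrm{Ai}$ gives the stated form.

For real $\delta$, the Gaussian integral gives
$$e^{-\varepsilon j^2/2}=\frac1{i\sqrt{2\pi\varepsilon}}\int_{1-t+\Gamma}e^{u^2/(2\varepsilon)+ju}\,du.$$
Since $\operatorname{Re}u$ is bounded above on the contour, we may sum under the integral:
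$$f_0(y(s))=\frac1{i\sqrt{2\pi\varepsilon}}\int_{1-t+\Gamma}\exp\Big(\frac{u^2/2-e^{u+t-1}}\varepsilon\Big)du.$$
The substitution $u=1-t+\delta x$ yields (3) for $\nu=0$. The identity extends to $\Sigma$ by analytic continuation.

Finally, $y\partial_y=\partial_t=-2\delta^{-2}\partial_s$. Thus (2) yields (3) for $\nu=1$, with
$$\Psi_1=-b\,\partial_s\Psi_0+\frac{1-b+bt}{\delta}\,\Psi_0 .$$
Its expansion follows from that of $\Psi_0$, which can be differentiated in $s$ by Cauchy's estimate. ∎

By Rouché's theorem, $\Psi_\nu(\cdot,\delta)$ has exactly one zero $s_1(\delta)$ in a small fixed disc about $\alpha=\alpha_\nu$. This zero is simple, holomorphic in $\delta$, and real for real $\delta$. Lemma 5 gives
$$s_1=\alpha+(-1)^\nu\delta/6+O(|\delta|^2),\qquad \partial_s\Psi_\nu(s_1,\delta)=\beta+O(|\delta|). \tag{4}$$

**Lemma 6.** *For small $w>0$, we have $\rho=z(s_1)$, and this is the only zero of $f$ in $(0,z(\alpha-1)]$. The functions $\log\rho$ and $\log C$ extend holomorphically to a sector in which $|w|$ and $|\arg w|$ are small. In that sector,*
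$$-\log\rho=1+\log w+2^{-1/3}\alpha w^{2/3}+\Big(\frac{(-1)^\nu}6-\frac{3\nu}2\Big)w+O(|w|^{4/3}), \tag{5}$$
$$\log C=\frac1{2w}-\frac{\alpha}{(2w)^{1/3}}+\log\frac{(2w)^{(1-\nu)/3}\sqrt w}{2\sqrt{2\pi}\,\beta}+\frac14-\frac{(-1)^\nu}6+O(|w|^{1/3}). \tag{6}$$

*Proof.* Let $w>0$ be small. We first exclude zeros with $s>0$, by a form of the classical $1/e$ argument for delay equations.

On $(0,r_1)$, the function $U$ increases from $0$ to $\infty$. Since $f_0'(y)=-f_0(qy)$,
$$U(y)=y\,\frac{f_0(qy)}{f_0(y)}=y\exp\int_{qy}^yU(x)\frac{dx}x\le y\,e^{\varepsilon U(y)}.$$
Let $y_0\in(0,r_1)$ satisfy $U(y_0)=(1-w)/w$, that is, $\varepsilon U(y_0)=1/b$. Then
$$\varepsilon y_0\ge b^{-1}e^{-1/b}=e^{-1}+O(\varepsilon^2)>e^{-1-\varepsilon/2}=\varepsilon\,y(0).$$
In the variable $y$, the first zero of $f$ is $y_0$ if $\nu=1$, and $r_1>y_0$ if $\nu=0$. So no zero has $s\ge0$.

The second zeros of $\mathrm{Ai}$ and $\mathrm{Ai}'$ are $-4.08\ldots$ and $-3.24\ldots$. Hence $\alpha$ is the only zero in $[\alpha-1,0]$ of the limit of $\Psi_\nu$ as $\delta\to0$. By uniform convergence, $s_1$ is the only zero of $\Psi_\nu(\cdot,\delta)$ in this interval. This proves the first assertion.

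Put $t_1=-s_1\delta^2/2$. By (4),
$$t_1=-2^{-1/3}\alpha\varepsilon^{2/3}-(-1)^\nu\varepsilon/6+O(|\varepsilon|^{4/3}).$$
Differentiating (3) at $s_1$ gives
$$C=\frac{\delta^{1-\nu}\sqrt\varepsilon}{2\sqrt{2\pi}\,\partial_s\Psi_\nu(s_1,\delta)}\exp\Big(\frac{1+2t_1-t_1^2}{2\varepsilon}\Big).$$
This formula and $\rho=z(s_1)$ provide the holomorphic extensions. Substituting $\varepsilon=w-w^2/2+O(|w|^3)$ gives (5) and (6). ∎

## 4. Estimates for all real weights

Define the following functions of $\tau=\log w$:
$$\ell=-\log(p\rho),\qquad \gamma=\log C-\frac1{2w},$$
$$L=\log\big(q^{-M}C\rho^{-n}\big)=-M\log q+n\log p+\frac1{2w}+n\ell+\gamma .$$
Primes on $\ell$, $\gamma$ and $L$ denote derivatives in $\tau$. In particular, $\kappa=\ell'^2/(pq)$. Also put
$$\Delta=\Delta(w)=p^{2/3}q^{1/2}\,(n-1/w).$$

**Proposition 7.** *(a) The functions $\ell$ and $\gamma$ extend holomorphically to a strip of constant width about the real axis. In this strip, for $j=1,2,3$,*
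$$\ell^{(j)}=O(p^{2/3}q^{1/2}),\qquad\gamma^{(j)}=O(p^{-1/3}q^{1/2}),$$
*where $p$ and $q$ are evaluated at $\operatorname{Re}\tau$.*

*(b) Uniformly for $n\ge1$ and all real $w\ge1/n$,*
$$A_n(w)=n!\,e^{L(\tau)}\big(1+O(e^{-c\Delta})\big).$$

*Proof.* By (1), part (b) says that $H_n=C\rho^{-n}(1+O(e^{-c\Delta}))$. We treat three ranges of $w$.

*Small $w$.* Lemma 6 gives $\ell=1+O(|w|^{2/3})$ and $\gamma=O(|w|^{-1/3})$ in a left half-strip. Cauchy's estimates give (a) in a narrower half-strip.

For (b), Lemma 4 shows that
$$g(z)=\frac{1-z/\rho}{f(z)}=\prod_{j\ge2}(1-z/\rho_j)^{-1}=\sum_j g_jz^j$$
has nonnegative coefficients, and $g(\rho)=C$. Put $z_*=z(\alpha-1)$. Then $\rho<z_*<\rho_2$ by Lemma 6, and $d:=\log(z_*/\rho)\sim\delta^2/2$. By positivity,
$$0\le C-\rho^nH_n=\sum_{j>n}g_j\rho^j\le e^{-dn}g(z_*).$$
By (3),
$$\frac{g(z_*)}C=(1-e^d)\,\frac2{\delta^2}\,\frac{\partial_s\Psi_\nu(s_1,\delta)}{\Psi_\nu(\alpha-1,\delta)}\exp\Big(\frac{d+O(\delta^4)}\varepsilon\Big)=O(e^{d/\varepsilon}).$$
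Since $1/\varepsilon\le1/w+1$ and $d\asymp p^{2/3}$, this proves (b).

*Large $w$.* Put $h=\sqrt q$. The function $f$ is holomorphic in $(z,h)$ for $|h|<1$. Locally uniformly in $z$,
$$f_0=1-z+O(h^2),\qquad f_1=1-hz-z^2/2+O(h^2).$$
For small complex $h$, the zeros in $|z|\le3$ are therefore simple and holomorphic in $h$. These zeros, and the values of $-1/(zf'(z))$ at them, are
$$\begin{aligned}
\nu=0:&\quad \rho=1+O(h^2),&& C=1+O(h^2);\\
\nu=1:&\quad \rho_\pm=\pm\sqrt2-h+O(h^2),&& C_\pm=\tfrac12+O(h).
\end{aligned}\tag{7}$$
For $\nu=1$ and $h>0$ we have $\rho=\rho_+$. Thus each of $\ell$ and $\gamma$ is a constant plus $O(|h|)$ in a right half-strip, and Cauchy's estimates give (a).

The residue theorem gives, uniformly for small complex $h$,
$$H_n=\begin{cases}C\rho^{-n}+O(3^{-n}),&\nu=0,\\ C_+\rho_+^{-n}+C_-\rho_-^{-n}+O(3^{-n}),&\nu=1.\end{cases}\tag{8}$$
For small $h>0$ we have $|\rho_+/\rho_-|\le e^{-h}$ and $\Delta\le nh$. This proves (b).

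*The remaining compact range.* Fix $w_0$. By Lemma 4, there is a closed disc about $0$ whose interior contains $\rho$ and which contains no other zero of $f$. By Rouché's theorem, this persists in a complex neighbourhood of $w_0$. In a small enough neighbourhood, $\rho$ and $C$ are holomorphic and nonzero, and the residue theorem gives $H_n=C\rho^{-n}(1+O(e^{-cn}))$. Finitely many such neighbourhoods cover the range, and $\Delta\le n$. ∎

## 5. The characteristic function

Choose a digraph from the class with probability proportional to $w^{\#\text{edges}}$. Let $X$ be its number of edges, so that
$$\mathbb P(X=m)=a(n,m)\,w^m/A_n(w).$$

**Lemma 8.** *Uniformly for $w\ge1/n$ and $|\theta|\le\pi$,*
$$|\mathbb Ee^{i\theta X}|\le\exp(-c\,n^2pq\,\theta^2)+O(e^{-cn}).$$

*Proof.* We may assume that $n$ is large. Call the least vertex of a strong component its *key*. Order the components canonically, by repeatedly removing the source component of least key. Condition on the components, including their internal edges, and on their canonical order $B_1,\dots,B_r$.

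All other edges go forwards. They are chosen from $Q=\sum_{i<j}|B_i||B_j|$ possibilities. A set of forward edges produces the prescribed canonical order exactly when the following holds:

> Whenever $i<j$ and $B_i$ has a larger key than $B_j$, the component $B_j$ receives an edge from $B_i\cup\dots\cup B_{j-1}$.

Indeed, this says that $B_j$ is not yet a source at step $i$. For each $j$, only the largest such $i$ matters. So there are at most $n$ constraints. Each demands at least one edge from a specified set, and these sets are disjoint.

Conditionally, $X$ is therefore a constant plus a sum of independent variables $\mathrm{Bin}(d,p)$. At most $n$ of them are conditioned to be positive, and the parameters $d$ sum to $Q$.

Put $\zeta=we^{i\theta}$, $R=1+w$ and $R'=\max(1,|1+\zeta|)\le R$. The characteristic function of an unconditioned binomial has modulus at most $(R'/R)^d$. For a conditioned one, the modulus is
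$$\frac{|(1+\zeta)^d-1|}{R^d-1}\le\frac{\sum_{l=0}^{d-1}R'^{\,l}}{\sum_{l=0}^{d-1}R^l}\le(R'/R)^{(d-1)/2}.$$
The last step holds because $x^{-(d-1)/2}\sum_{l=0}^{d-1}x^l$ is nondecreasing for $x\ge1$. So the conditional characteristic function of $X$ has modulus at most $(R'/R)^{(Q-n)/2}$.

Since $|1+\zeta|^2/R^2=1-2pq(1-\cos\theta)$ and $1/R\le e^{-p}$, we have $R'/R\le e^{-cpq\theta^2}$. If every component has at most $n/2$ vertices, then $Q\ge n^2/4$. This gives the first term of the bound.

It remains to bound the probability that some component is a cycle $v_1\dots v_l$ with $l>n/2$. Take $v_1$ to be its least vertex. In such a digraph $D$, delete the edge $v_lv_1$ and add any subset of the $\binom{l-1}2$ chords $v_iv_j$ with $j\ge i+2$.

This creates no new reachability. The resulting digraph $D'$ is elementary, since the cycle splits into single vertices and the other components are unchanged. The vertices $v_1,\dots,v_l$ are exactly those on paths from $v_1$ to $v_l$ in $D'$, and reachability recovers their order. Thus $(D',v_1,v_l)$ determines both $D$ and the chosen chords.

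Summing the weights shows that the probability in question is at most
$$n^2\,w\,(1+w)^{-\binom{\lfloor n/2\rfloor}2}\le n^2(1+1/n)^{1-\binom{\lfloor n/2\rfloor}2}=O(e^{-cn}).\qquad∎$$

## 6. A uniform local limit theorem

Put
$$\sigma^2=\tfrac12\big(n^2pq+1/w\big)=\tfrac12n^2pq\,\big(1+(np)^{-2}\big). \tag{9}$$
If $w\ge1/n$, then $p\ge1/(n+1)$. Hence $\sigma\asymp n\sqrt{pq}$ and $\Delta\ll\sigma\ll n$. Differentiating $L$ gives
$$L'=Mp+nq-\frac1{2w}+n\ell'+\gamma'. \tag{10}$$

**Proposition 9.** *Fix $\xi_0>0$. Suppose that $w\ge1/n$, that $\Delta$ exceeds a sufficiently large constant, and that $\xi:=(L'(\tau)-m)/\sigma$ satisfies $|\xi|\le\xi_0$. Then*
$$a(n,m)=\frac{n!\,e^{L(\tau)-\xi^2/2}}{w^m\,\sigma\sqrt{2\pi}}\Big(1+O\big(\sigma^{-1}+e^{-c\Delta}\big)\Big).$$
*The implied constant depends only on $\xi_0$.*

*Proof.* The hypothesis on $\Delta$ makes $\sigma$ and $n$ large. By Proposition 7(a),
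$$L''(\tau)=(M-n)pq+\frac1{2w}+n\ell''+\gamma''=\sigma^2+O(\sigma),$$
and $L'''=O(\sigma^2)$ in a complex disc of constant radius about $\tau$. Hence, for complex $|u|\le\sigma^{1/3}$,
$$\Lambda(u):=L\Big(\tau+\frac u\sigma\Big)-L(\tau)-\frac{mu}\sigma=\xi u+\frac{u^2}2+O\Big(\frac{|u|^2+|u|^3}\sigma\Big). \tag{11}$$
Put $Z=(X-m)/\sigma$.

*Real arguments.* Let $u$ be real with $|u|\le\min(\sqrt\Delta,\sigma^{1/3})$, and put $\tilde w=we^{u/\sigma}$. Then
$$\Big|\frac1{\tilde w}-\frac1w\Big|\le\frac{2\Delta}{\sigma w}\ll\frac{n-1/w}{np^{5/6}}\ll n^{-1/6}\Big(n-\frac1w\Big).$$
Thus $\tilde w\ge1/n$ and $\Delta(\tilde w)\ge\Delta/2$.

Put $V=\min(c_0\Delta,\sigma^{2/3})$, where $c_0\le1$ is a small positive constant. Applying Proposition 7(b) at $w$ and at $\tilde w$ gives
$$\mathbb Ee^{uZ}=e^{\Lambda(u)}\big(1+O(e^{-V})\big)\qquad(u\in\mathbb R,\ |u|\le\sqrt V). \tag{12}$$

*Imaginary arguments.* Let $T=\sqrt V/4$. On the disc $|u|\le2T$, consider the holomorphic function
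$$G(u)=\mathbb Ee^{uZ}-e^{\Lambda(u)}.$$
By (11), $|\Lambda(u)|\le|u|^2+O(1)\le V/4+O(1)$ on this disc. Also $|\mathbb Ee^{uZ}|\le\mathbb Ee^{(\operatorname{Re}u)Z}$. So (12) gives $G=O(e^{V/4})$ on the disc, and $G=O(e^{V/4-V})$ on its real diameter.

In either half-disc, the harmonic measure of the diameter seen from $iy$, where $|y|\le T$, is
$$1-\frac4\pi\arctan\frac{|y|}{2T}>\frac13 .$$
The maximum principle for $\log|G|$ (the two-constants theorem) therefore gives
$$G(iy)=O(e^{V/4-V/3})=O(e^{-V/12})\qquad(|y|\le T). \tag{13}$$

*Fourier inversion.* We have
$$2\pi\sigma\,\mathbb P(X=m)=\int_{-\pi\sigma}^{\pi\sigma}\mathbb Ee^{iyZ}\,dy.$$
By (11) and (13), the range $|y|\le T$ contributes
$$\int_{-T}^Te^{i\xi y-y^2/2}\Big(1+O\Big(\frac{y^2+|y|^3}\sigma\Big)\Big)dy+O(Te^{-V/12})
=\sqrt{2\pi}\,e^{-\xi^2/2}+O(\sigma^{-1}+e^{-cV}).$$
By Lemma 8, the rest contributes $O(e^{-cT^2}+\sigma e^{-cn})$. All these errors are $O(\sigma^{-1}+e^{-c\Delta})$. Multiplying by $A_n(w)w^{-m}$ and using Proposition 7(b) completes the proof. ∎

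## 7. Proofs of the main results

### Theorem 1(a)

Put $r=m-n$. The choice of $p$ means that $1/w=\sqrt{r^2+2k}-r$. This gives $r=kw-1/(2w)$, or equivalently
$$m=Mp+nq-\frac q{2w}. \tag{14}$$

We first bound $\sigma$ and $\Delta$ from below. Since $2k\le n^2$,
$$\frac1w\le\sqrt{r^2+n^2}-r\le\frac{n^2}{m}\le n.$$
Consequently $p\ge m/(2n^2)$ and $n-1/w\ge nr/m$. By (14), $k=(M-n)q+q/(2w)\le n^2q$. Therefore
$$\sigma^2\gg\frac{mk}{n^2},\qquad\Delta\gg\frac{r\,k^{1/2}}{n^{4/3}m^{1/3}}.$$
Now use $\max(m,k)\gg n^2$, and separate the cases $m\le2n$ and $m>2n$. This gives
$$\sigma^2\gg\min(n,k),\qquad\Delta\gg\min\big(\mu,\,n^{1/3},\,k^{1/2}\big). \tag{15}$$
In particular, $\Delta$ is large when $K$ is large.

Next we evaluate $\xi$. By (10) and (14), $L'-m=n\ell'+\gamma'-q/2$. Proposition 7(a) gives
$$\xi=\frac{n\ell'}\sigma+O\Big(\frac1{np^{5/6}}\Big),$$
and both terms are $O(p^{1/6})$. Thus $\xi$ is bounded. Using (9) and $\kappa=\ell'^2/(pq)=O(p^{1/3})$, we obtain
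$$\frac{\xi^2}2=\frac\kappa{1+(np)^{-2}}+O\Big(\frac1{np^{2/3}}\Big)=\kappa+O(n^{-1/3}).$$

Finally,
$$e^Lw^{-m}=C\rho^{-n}p^{-m}q^{-k},\qquad 2\pi\sigma^2=\pi q(n^2p+1/p).$$
The result follows from Proposition 9 and (15). ∎

### Theorem 1(b)

In (1), put $w=n^2/x^2$, so that $h=\sqrt q=x/\sqrt{n^2+x^2}$. Then
$$\sum_m a(n,m)\,(x/n)^{2(M-m)}=n!\,(1+x^2/n^2)^MH_n .$$
Since $H_n$ is a polynomial in $h$, this identity extends to complex $|x|\le1$. By (7) and (8), uniformly on that disc, the right side equals
$$\begin{cases}n!\,\big(e^{x^2/2}+O(1/n)\big),&\nu=0,\\[2pt] n!\,2^{-n/2}\Big(\tfrac12e^{x^2/2}\big(e^{x/\sqrt2}+(-1)^ne^{-x/\sqrt2}\big)+O(1/n)\Big),&\nu=1.\end{cases}$$
Extract the coefficient of $x^{2k}$ by Cauchy's formula. For $\nu=1$, use $2k\equiv n\pmod2$. In both cases the coefficient in the statement is positive, so the error is relative. ∎

### Corollary 2

Apply Proposition 9 with $w=\lambda/n$. Put $E=nw^{4/3}$. Since $x\le\lambda\le2x$, we have $E\asymp x^{4/3}n^{-1/3}\to0$ and $w\ge m/n^2$. As in (15), $\sigma^2\gg n$ and $\Delta\gg\min(\mu,n^{1/3})$.

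The definition of $\lambda$ gives $x=1+(\lambda-1/\lambda)/2$, that is,
$$m=n^2w/2+n-1/(2w).$$
By (10), $L'-m=O(n^2w^2+nw^{2/3})=O(nw^{2/3})$. Hence $\xi^2=O(w^{1/3})=O(E)$.

We have
$$-M\log q=\frac{n\lambda}2-\frac{\lambda^2}4-\frac{(1-\nu)\lambda}2+O(E).$$
Combining this with (5) and (6) gives
$$\begin{aligned}
L={}&n\log(ew)+\frac n2\Big(\lambda+\frac1\lambda\Big)+\alpha(\lambda-1)\Big(\frac n{2\lambda}\Big)^{1/3}\\
&+\log\frac{(2w)^{(1-\nu)/3}\sqrt w}{2\sqrt{2\pi}\,\beta}+J-x-\frac{x^2}2+O(E).
\end{aligned}$$
By (9) and Stirling's formula, up to factors $1+O(E)$,
$$2\pi\sigma^2=\pi n\Big(\lambda+\frac1\lambda\Big),\qquad n!\,(ew)^n=\sqrt{2\pi n}\,\lambda^n,\qquad
\binom{n(n-1)}m=\frac{(en/x)^m\,e^{-x-x^2/2}}{\sqrt{2\pi xn}}.$$
Substitute these into Proposition 9 and divide by $\binom{n(n-1)}m$. The coefficient of $-n$ in the exponent is
$$x+x\log(\lambda/x)-\log\lambda-\tfrac12(\lambda+1/\lambda)=I,$$
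and the other factors are as stated. ∎

### Corollary 3

Let $Y$ be the number of ordered pairs $(u,v)$, with $u\ne v$, such that $v$ is reachable from $u$.

An edge $uv$ can be added to an acyclic digraph without creating a cycle unless it is already present or $u$ is reachable from $v$. These two obstructions are mutually exclusive. Double counting therefore gives
$$(m+1)\,a_0(n,m+1)=a_0(n,m)\,\big(n(n-1)-m-\mathbb EY\big),$$
where the expectation is over uniform acyclic digraphs with $m$ edges.

Apply Proposition 9 to both $m$ and $m+1$, using for both the weight $w$ chosen for $m$ in the previous proof. This gives
$$\frac{a_0(n,m+1)}{a_0(n,m)}\sim\frac1w\sim\frac n\lambda.$$
By symmetry, the required probability is
$$\mathbb EY\Big/\binom n2\;\longrightarrow\;2-\frac{2x}\lambda=\Big(1-\frac1\lambda\Big)^2.\qquad∎$$
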